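\documentclass{amsart}
\usepackage{amssymb}

\title[Strichartz estimates outside a polygon]{A short proof of the Strichartz estimates outside a non-trapping polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\crc}{\mathbb{S}^1_\rho}
\newcommand{\cone}{C(\mathbb{S}^1_\rho)}
\newcommand{\Han}{\mathsf{H}}
\newcommand{\ann}{\mathcal{A}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\norm}[2][]{\|#2\|_{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the lossless Strichartz estimates of Baskin, Marzuola and Wunsch for the Schr\"odinger equation outside a non-trapping polygon. It uses neither the propagation of singularities through cone points nor the Schr\"odinger kernel of a cone. Both are replaced by separation of variables. The proof allows collinear vertices, and it is global in time for Neumann as well as Dirichlet boundary conditions.
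\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\RR^2$ be a compact polygonal region, possibly with several components, and let $X=\RR^2\setminus P$. We study the solution $u=e^{-it\Delta}f$ of
\begin{equation*}
(D_t+\Delta)u=0,\qquad u(0)=f,
\end{equation*}
where $D_t=-i\partial_t$ and $\Delta\le0$ is the Dirichlet or the Neumann Laplacian on $X$, with form domain $H^1_0(X)$ or $H^1(X)$.

We use the geometric notions of \cite{BMW,BW}. A \emph{geometric geodesic} is a unit speed billiard path in $X$. If it runs into a vertex, it may continue along either limit of the paths that pass just to the left or just to the right of that vertex. Fix $R_0$ so that $P$ lies in $B_{R_0}=\{|x|<R_0\}$. The polygon is \emph{non-trapping} if, for some $T$, no geometric geodesic remains in $B_{R_0}$ for time $T$. In that case $X$ is connected.

The admissible exponents are
\begin{equation}\label{eq:adm}
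\frac2p+\frac2q=1,\qquad 2<p\le\infty .
\end{equation}

\begin{theorem}\label{thm:main}
Let $P$ be non-trapping and let $(p,q)$ satisfy \eqref{eq:adm}. With either boundary condition,
\begin{equation}\label{eq:str}
\norm[L^p(\RR;L^q)]{e^{-it\Delta}f}\le C\norm[L^2]{f}\qquad\text{for all } f\in L^2(X).
\end{equation}
\end{theorem}

This contains Theorem~1 of Baskin--Marzuola--Wunsch \cite{BMW}. That theorem assumes in addition that no three vertices are collinear along a geometric geodesic, and in the Neumann case it is restricted to bounded time intervals. Since $p=\infty$ is conservation of mass, we take $2<p<\infty$ from now on.

\begin{remark}
The proof in \cite{BMW} glues estimates on model spaces by means of local smoothing, as in Staffilani--Tataru \cite{ST} and Burq--G\'erard--Tzvetkov \cite{BGT}. We keep this last step. The difficulty lies in its inputs, which in \cite{BMW} are the following:
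\begin{itemize}
\item the resolvent estimate of Baskin--Wunsch \cite{BW}, which rests on the Melrose--Wunsch theory of diffraction \cite{MW};
\item Ford's Strichartz estimates on cones \cite{Ford}, which rest on an analysis of the Schr\"odinger kernel;
\item bounds at intermediate and low frequency from \cite{Mor,Burq98}, and a commutator estimate on wedges.
\end{itemize}
The recent work of Yang--Zhang \cite{YZ} on Aharonov--Bohm Hamiltonians follows the same plan, with analogous inputs.

We use none of these results. In Section~\ref{s:cone}, Ford's estimates are deduced from the planar ones by a partition of unity in the angle. In Section~\ref{s:smooth}, one compactness argument gives local smoothing at all frequencies. The only fact about diffraction that it needs is Lemma~\ref{lem:pi}, which is Fourier analysis on a circle. We quote four textbook results: the estimate \eqref{eq:str} on $\RR^2$ (see \cite{KT}), some formulas for Bessel functions, the limiting absorption principle at positive energies (without any bound), and the existence and invariance of semiclassical measures away from the vertices.
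\end{remark}

\section{Global Strichartz Estimates on Cones}\label{s:cone}

Let $\cone$ be the cone with metric $dr^2+r^2d\theta^2$, $\theta\in\crc=\RR/\rho\mathbb Z$. We give it the Friedrichs Laplacian, whose form domain is $H^1$. The plane is the case $\rho=2\pi$. Put
\[
e_k=\rho^{-1/2}e^{2\pi ik\theta/\rho},\qquad \nu_k=2\pi|k|/\rho,\qquad \Lambda e_k=\nu_ke_k .
\]

\begin{theorem}[Ford \cite{Ford}]\label{thm:cone}
The estimate \eqref{eq:str} holds on $\cone$ for every $\rho>0$.
\end{theorem}

\subsection{Bessel functions}
Write $\Han_\nu$ for the Hankel function of the first kind, so that $J_\nu=\Re\Han_\nu$. For $\nu\ge0$ and $s>0$,
\begin{equation}\label{eq:bessel}
|J_\nu(s)|\le1,\qquad |\Han_\nu(s)|\text{ decreases in }s,\qquad
\int_0^\infty J_\nu(s)^2\,\frac{ds}{s}=\frac1{2\nu}\quad(\nu>0);
\end{equation}
see \cite[10.14.1, 10.9.30, 10.22.57]{DLMF}. We also need Debye's formula: uniformly for $0\le\nu\le s/2$ and $s\ge1$,
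\begin{equation}\label{eq:debye}
\begin{gathered}
\Han_\nu(s)=\sqrt{2/\pi}\,(s^2-\nu^2)^{-1/4}e^{i\Phi(s,\nu)-i\pi\nu/2}+O(s^{-1}),\\
\Phi(s,\nu)=\sqrt{s^2-\nu^2}+\nu\arcsin(\nu/s)-\pi/4 .
\end{gathered}
\end{equation}
To see the uniformity, start from Schl\"afli's integrals \cite[10.9.6--7]{DLMF}. They give $\Han_\nu(s)=\pi^{-1}\int_0^\pi e^{i(s\sin\tau-\nu\tau)}d\tau$, up to an error bounded by a multiple of $\int_0^\infty e^{\nu t-s\sinh t}dt\le2/s$. Now apply stationary phase, with $\nu/s\in[0,1/2]$ as a parameter.

It follows that for $0<r_1<r_2$, uniformly in $\nu\ge0$ and $\lambda>0$,
\begin{equation}\label{eq:Jint}
\int_{r_1}^{r_2}J_\nu(\lambda r)^2\,r\,dr\le C\ang{\lambda}^{-1}.
\end{equation}
Indeed, for bounded $\lambda$ use $|J_\nu|\le1$. For large $\lambda$ use \eqref{eq:debye} if $\nu\le\lambda r_1/2$, and the integral in \eqref{eq:bessel} otherwise.

\subsection{Smoothing and gluing}
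We record two elementary facts. For functions with values in a Hilbert space, Plancherel's theorem in the variable $\lambda^2$ reads
\begin{equation}\label{eq:planch}
\int_\RR\Big\|\int_0^\infty e^{it\lambda^2}v_\lambda\,\lambda\,d\lambda\Big\|^2dt=\pi\int_0^\infty\norm{v_\lambda}^2\lambda\,d\lambda .
\end{equation}
Next, let $\chi$ be a smooth cutoff with compact support away from the cone points, and let $(\Delta+\lambda^2)v=0$ on a neighborhood $K$ of $\supp\chi$. Caccioppoli's inequality gives
\begin{equation}\label{eq:cacc}
\norm[H^{1/2}]{\chi v}^2\le C\norm[L^2]{\chi v}\norm[H^1]{\chi v}\le C\ang\lambda\norm[L^2(K)]{v}^2 .
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $u=e^{-it\Delta}f$ on $\cone$, and let $\chi\in C_c^\infty(\{r>0\})$. Then
\[
\norm[L^2(\RR;L^2)]{r^{-1}\Lambda^{1/2}u}+\norm[L^2(\RR;H^{1/2})]{\chi u}\le C\norm[L^2]{f}.
\]
\end{lemma}

\begin{proof}
The Hankel transform gives $u=\int_0^\infty e^{it\lambda^2}v_\lambda\,\lambda\,d\lambda$, where
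\[
v_\lambda=\sum_k c_k(\lambda)J_{\nu_k}(\lambda r)e_k,\qquad \norm[L^2]{f}^2=\int_0^\infty\sum_k|c_k(\lambda)|^2\lambda\,d\lambda .
\]
By density we may assume that the $c_k$ lie in $C_c^\infty(0,\infty)$ and that finitely many are nonzero. By \eqref{eq:bessel}, $\norm[L^2]{r^{-1}\Lambda^{1/2}v_\lambda}^2=\frac12\sum_{k\ne0}|c_k|^2$. By \eqref{eq:cacc} and \eqref{eq:Jint}, $\norm[H^{1/2}]{\chi v_\lambda}^2\le C\sum|c_k|^2$. Now apply \eqref{eq:planch}.
\end{proof}

The next lemma is a form of the Christ--Kiselev lemma \cite{CK}, with its usual proof.

\begin{lemma}\label{lem:glue}
Suppose that $U(t)=e^{-it\Delta}$ satisfies \eqref{eq:str} on a space $Y$. Let $w\in C^1(\RR;L^2(Y))$ and $F\in L^2(\RR)$. Assume that for every $g$ in the domain of $\Delta$,
\[
\Big|\frac{d}{dt}\ang{w(t),U(t)g}\Big|\le F(t)G_g(t)\quad\text{for some $G_g$ with }\norm[L^2(\RR)]{G_g}\le\norm[L^2]{g}.
\]
Then $\norm[L^p(\RR;L^q)]{w}\le C(\norm[L^2]{w(0)}+\norm[L^2(\RR)]{F})$.
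\end{lemma}

\begin{proof}
We may assume that $F>0$ and $\norm[L^2]{F}=1$. The function $z(t)=U(-t)w(t)$ satisfies $\norm[L^2]{z(t)-z(s)}\le\norm[L^2(s,t)]{F}$, so it has a limit at $-\infty$. Cut $\RR$ into $2^j$ intervals, on each of which $\int F^2=2^{-j}$. On each interval let $z_j$ be the value of $z$ at the left endpoint. Then $z_j\to z$ uniformly, and $z_0$ is a constant of norm at most $\norm[L^2]{w(0)}+1$. On each of the $2^j$ intervals, $z_j-z_{j-1}$ is a constant of norm at most $2^{-j/2}$. Hence
\[
\norm[L^p(\RR;L^q)]{U(t)(z_j-z_{j-1})(t)}\le C2^{j/p-j/2},
\]
and this is summable because $p>2$.
\end{proof}

We will apply the lemma with $w=\psi u$. Here $u$ is a solution on another surface, with data in the domain of its Laplacian, and $\psi$ is a real cutoff supported in a region common to the two surfaces. Let $\varphi=U(t)g$. If $\psi u$ lies in the form domain on $Y$, and $\psi\varphi$ in the form domain on the other surface, then
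\begin{equation}\label{eq:flux}
\frac{d}{dt}\ang{\psi u,\varphi}
=i\ang{\nabla u,\nabla(\psi\varphi)}-i\ang{\nabla(\psi u),\nabla\varphi}
=i\int\nabla\psi\cdot(\bar\varphi\,\nabla u-u\,\nabla\bar\varphi).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
The radial part of $u=e^{-it\Delta}f$ is the same function of $(t,r)$ as a radial solution on $\RR^2$, so it satisfies \eqref{eq:str}. We may therefore assume that $f$ has mean zero in $\theta$, and that it lies in the domain of $\Delta$.

Let $Y$ be the half-plane $\{0<\theta<\pi\}$ with Dirichlet conditions. Solutions $\varphi$ on $Y$ are planar solutions that are odd in $\theta$. They therefore have mean zero, and they satisfy \eqref{eq:str} and Lemma~\ref{lem:smooth}.

Take a finite smooth partition of unity on $\crc$ by functions $\psi(\theta)$, each supported in an arc shorter than $\min(\rho,\pi)$. Identify that arc with a closed subinterval of $(0,\pi)$. Functions with mean zero satisfy $\norm[L^2]{u/r}\le C\norm[L^2]{\nabla u}$, so $\psi u$ and $\psi\varphi$ lie in the required form domains and \eqref{eq:flux} holds. We have $\nabla\psi\cdot\nabla=r^{-2}\psi'\partial_\theta$, and $\psi'\partial_\theta$ maps $H^{1/2}$ to $H^{-1/2}$ on the circle. For functions with mean zero, the $H^{1/2}$ norm on the circle is equivalent to $\norm[L^2]{\Lambda^{1/2}\,\cdot\,}$. Thus
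\[
\Big|\frac{d}{dt}\ang{\psi u,\varphi}\Big|\le C\norm[L^2]{r^{-1}\Lambda^{1/2}u(t)}\,\norm[L^2]{r^{-1}\Lambda^{1/2}\varphi(t)} .
\]
Lemmas~\ref{lem:smooth} and~\ref{lem:glue} give $\norm[L^p(\RR;L^q)]{\psi u}\le C\norm[L^2]{f}$. Sum over $\psi$.
\end{proof}

\begin{remark}
On $\RR^n$, smoothing estimates with a gain of angular regularity go back to Hoshiro \cite{Hos} and Sugimoto \cite{Sug}; see also Bez--Sugimoto \cite{BS}. The Hankel transform computation in Lemma~\ref{lem:smooth} is of the kind made by Burq--Planchon--Stalker--Tahvildar-Zadeh \cite{BPST}. The idea of paying for angular cutoffs with half an angular derivative is due to Hassell--Tao--Wunsch \cite{HTW}, who use it near infinity on asymptotically conic manifolds. Here it is used all the way to the tip.
\end{remark}

\section{Local Smoothing Estimates on $X$}\label{s:smooth}

Let $M$ be the surface obtained by gluing two copies of $X$ along the edges, as in \cite{BFHM,HHM}. It has two Euclidean ends. Each corner of $X$ becomes a cone point, with $\rho$ equal to twice the opening angle, and the complement $M^\circ$ of the cone points is smooth and flat. Reflection identifies $H^1_0(X)$ and $H^1(X)$ with the odd and even parts of $H^1(M)$. The Dirichlet and Neumann Laplacians are thus restrictions of the Laplacian on $M$, and we regard functions on $X$ as odd or even functions on $M$. The geometric geodesics are the projections of those geodesics of $M$ which, on arriving at a cone point along the ray $\theta$, leave along $\theta+\pi$ or $\theta-\pi$.

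\begin{theorem}\label{thm:smooth}
If $P$ is non-trapping and $\chi\in C_c^\infty(M^\circ)$, then with either boundary condition
\[
\norm[L^2(\RR;H^{1/2})]{\chi e^{-it\Delta}f}\le C\norm[L^2(X)]{f}.
\]
\end{theorem}

This will follow from a bound for exact solutions of the Helmholtz equation. Let $\lambda>0$, and let $v\in H^1_\loc(M)$ be an odd or even weak solution of $(\Delta+\lambda^2)v=0$. In the part of $X$ where $r=|x|>R_0$, we can write
\begin{equation}\label{eq:ext}
v=v^J+v^\Han=\sum_{m\in\mathbb Z}\alpha_mJ_{|m|}(\lambda r)e^{im\theta}+\sum_{m\in\mathbb Z}\beta_m\Han_{|m|}(\lambda r)e^{im\theta},
\end{equation}
whenever the sequences $\alpha,\beta$ determined by the angular modes of $v$ are square summable.

\begin{proposition}\label{prop:helm}
Let $P$ be non-trapping and let $R>R_0$. There is a constant $C$, independent of $\lambda>0$ and of $v$, such that
\[
\ang\lambda\norm[L^2(X\cap B_R)]{v}^2\le C\sum_m\big(|\alpha_m|^2+|\beta_m|^2\big).
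\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
We use the classical limiting absorption principle \cite[Lecture~4]{Wil}, \cite[Chapter~4]{Leis}. It holds on connected exterior domains on which $H^1$ embeds compactly in $L^2$ over bounded sets, and it says the following. For $f\in L^2(X)$ with bounded support, the functions $(-\Delta-\lambda^2\mp i\epsilon)^{-1}f$ converge as $\epsilon\downarrow0$, in $H^1$ of bounded sets and locally uniformly in $\lambda>0$. The limits $u_+$ and $u_-$ are outgoing and incoming, so that for large $r$
\[
u_+=\sum d^+_m\Han_{|m|}(\lambda r)e^{im\theta},\qquad u_-=\sum d^-_m\overline{\Han_{|m|}(\lambda r)}e^{im\theta}.
\]

Green's formula and the Wronskian identity $\Im(\overline{\Han_\nu}\Han_\nu')(s)=2/(\pi s)$ give $\Im\ang{u_\pm,f}=\pm4\sum|d^\pm_m|^2$. Put $v_\lambda=(u_+-u_-)/(\pi i)$. This solves the homogeneous equation, and
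\[
\ang{v_\lambda,f}=\frac4\pi\sum\big(|d^+_m|^2+|d^-_m|^2\big).
\]
Since $\overline{\Han_\nu}=2J_\nu-\Han_\nu$, the coefficients of $v_\lambda$ in \eqref{eq:ext} are $\alpha=-2d^-/(\pi i)$ and $\beta=(d^++d^-)/(\pi i)$. Proposition~\ref{prop:helm} and \eqref{eq:cacc} therefore give
\[
\norm[H^{1/2}]{\chi v_\lambda}^2\le C\ang{v_\lambda,f}.
\]

For $\eta\in C_c(0,\infty)$ with $0\le\eta\le1$, Stone's formula reads
\[
e^{-it\Delta}\eta(-\Delta)f=\int_0^\infty e^{it\lambda^2}\eta(\lambda^2)\,v_\lambda\,\lambda\,d\lambda .
\]
Hence, by \eqref{eq:planch},
\[
\norm[L^2(\RR;H^{1/2})]{\chi e^{-it\Delta}\eta(-\Delta)f}^2\le C\int_0^\infty\eta(\lambda^2)\ang{v_\lambda,f}\,\lambda\,d\lambda\le C\norm[L^2]{f}^2 .
\]
As $0$ is not an eigenvalue, we may let $\eta\uparrow1$. The theorem follows by density.
\end{proof}

\subsection{Concentration at a cone point}
Fix an annulus $\ann=\{\delta<r<2\delta\}$ in $\cone$. A sequence $v_n$ in $L^2(\ann)$, or in $L^2(\crc)$, is said to \emph{concentrate} on a finite set $\Theta\subset\crc$ if $\norm[L^2]{av_n}\to0$ for every continuous function $a(\theta)$ that vanishes on $\Theta$.

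\begin{lemma}\label{lem:pi}
Let $\lambda_n\to\infty$, and let $v_n=\sum_kc_{k,n}J_{\nu_k}(\lambda_nr)e_k$ be bounded in $L^2(\ann)$, with $\norm[L^2(\ann)]{\partial_\theta v_n}=o(\lambda_n)$. If $v_n$ concentrates on a finite set $\Theta$, then it also concentrates on $(\Theta+\pi)\cup(\Theta-\pi)$.
\end{lemma}

\begin{proof}
We drop the index $n$. Choose $N=o(\lambda)$ with $\norm[L^2(\ann)]{\partial_\theta v}=o(N)$. The modes with $\nu_k>N$ tend to zero in $L^2(\ann)$, so we discard them. Put
\[
g=(2\pi\lambda)^{-1/2}\sum_{\nu_k\le N} c_ke_k,\qquad g^\pm=e^{\mp i\pi\Lambda/2}g,\qquad W_r=e^{i\Phi(\lambda r,\min(\Lambda,N))}.
\]
The operators $W_r$ are unitary on $L^2(\crc)$. Taking real parts in \eqref{eq:debye}, we get
\[
\sqrt r\,v(r,\cdot)=W_rg^++W_r^*g^-+o(\norm g)\quad\text{in }L^2(\crc),
\]
uniformly for $\delta\le r\le2\delta$.

For $s=\lambda r$ and $\nu\le N$ we have $\partial_\nu\Phi=\arcsin(\nu/s)=o(1)$. Consecutive Fourier multipliers of $W_r$ thus differ by $o(1)$, which means that $\norm{[W_r,e^{2\pi i\theta/\rho}]}\to0$. Approximating by trigonometric polynomials, we find that $[W_r,a]$ and $[W_r^*,a]$ tend to zero in norm for every continuous $a$, uniformly in $r$. Also $\partial_s\Phi=\sqrt{1-\nu^2/s^2}=1+o(1)$, so
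\[
\int_\delta^{2\delta}e^{2i\Phi(\lambda r,\nu)}\,dr=\int_\delta^{2\delta}e^{2i\Phi}\,\partial_s\Phi\,dr+o(1)=o(1)
\]
uniformly in $\nu\le N$. That is, $\int_\delta^{2\delta}W_r^2\,dr\to0$ in norm. Expanding the square now gives
\begin{equation}\label{eq:split}
\norm[L^2(\ann)]{av}^2=\delta\big(\norm{ag^+}^2+\norm{ag^-}^2\big)+o(\norm g^2).
\end{equation}
The choice $a=1$ shows that $g$ is bounded. Hence $v$ concentrates on a set if and only if both $g^+$ and $g^-$ do. In particular $g^\pm$ concentrate on the finite set $\Theta$, and so they tend weakly to zero.

Let $\Pi$ be the projection onto the modes $k\ge0$. Then
\[
g^+(\theta)=(e^{-i\pi\Lambda}g^-)(\theta)=(\Pi g^-)(\theta-\pi)+((1-\Pi)g^-)(\theta+\pi).
\]
The commutator of $\Pi$ with a trigonometric polynomial has finite rank, so its commutator with any continuous function is compact. Since $g^-$ tends weakly to zero,
\[
\norm{ag^+}\le\norm{a(\cdot+\pi)g^-}+\norm{a(\cdot-\pi)g^-}+o(1).
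\]
If $a$ vanishes on $(\Theta+\pi)\cup(\Theta-\pi)$, the right side tends to zero. The same argument applies to $g^-=e^{i\pi\Lambda}g^+$, and \eqref{eq:split} completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:helm}}
If the estimate fails, there are solutions $v_n$ with frequencies $\lambda_n$ such that
\begin{equation}\label{eq:contra}
\norm[L^2(X\cap B_R)]{v_n}=1,\qquad \sum_m\big(|\alpha_{m,n}|^2+|\beta_{m,n}|^2\big)=o(\ang{\lambda_n}).
\end{equation}
By \eqref{eq:Jint}, $v_n^J\to0$ in $L^2$ on bounded subsets of $\{r>R_0\}$. By \eqref{eq:bessel}, the norm of $v_n^\Han(r,\cdot)$ in $L^2(d\theta)$ is nonincreasing in $r$. Hence $v_n$ is bounded in $L^2_\loc(M)$. Passing to a subsequence, we may assume that $\lambda_n\to\lambda\in[0,\infty]$.

\medskip\noindent\emph{Case 1: $\lambda<\infty$.}
Now $v_n$ is bounded in $H^1_\loc(M)$. A subsequence converges in $L^2_\loc(M)$, and smoothly on $M^\circ$, to a solution $v\ne0$ of $(\Delta+\lambda^2)v=0$ with the same boundary condition. If $\lambda>0$, then \eqref{eq:contra} shows that every angular mode of $v$ vanishes for $r>R_0$. Thus $v=0$ by analyticity, a contradiction.

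If $\lambda=0$, then $v$ is harmonic and $\norm[L^2(d\theta)]{v(r,\cdot)}$ is nonincreasing for $r>R_0$. Hence $v$ is bounded at infinity and $\nabla v=O(r^{-2})$. Green's formula gives $\nabla v=0$, so $v$ is a nonzero constant. This is impossible under Dirichlet conditions. Under Neumann conditions,
\[
-2\pi\lambda_nR\,\big(\alpha_{0,n}J_1+\beta_{0,n}\Han_1\big)(\lambda_nR)=\int_{|x|=R}\partial_rv_n=-\lambda_n^2\int_{X\cap B_R}v_n=O(\lambda_n^2).
\]
As $s\to0$ we have $J_1(s)=O(s)$, $|\Han_1(s)|\sim2/(\pi s)$ and $\Han_0(s)=O(|\log s|)$. So $\beta_{0,n}=O(\lambda_n^2)$, and the mean $(\alpha_{0,n}J_0+\beta_{0,n}\Han_0)(\lambda_nR)$ of $v_n$ over $|x|=R$ tends to zero. Thus the constant is zero, again a contradiction.

\medskip\noindent\emph{Case 2: $\lambda=\infty$.}
Put $h=1/\lambda_n$. After passing to a subsequence, $v_n$ has a semiclassical measure: a positive Radon measure $\mu$ with
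\[
\ang{\operatorname{Op}_h(b)v_n,v_n}\to\int b\,d\mu\qquad\text{for all } b\in C_c^\infty(T^*M^\circ).
\]
It is supported in $S^*M^\circ$, and it is invariant under the geodesic flow for as long as the flow stays in $M^\circ$ (\cite[Chapter~5]{Zw}, applied in flat charts). By elliptic regularity, we also have $\norm[L^2]{Qv_n}^2\to\int|\sigma(Q)|^2d\mu$ for every semiclassical differential operator $Q$ with coefficients in $C_c^\infty(M^\circ)$ and principal symbol $\sigma(Q)$. We show that $\mu=0$.

\emph{No mass escapes to infinity.} Fix $L>R_0$. By \eqref{eq:debye} and \eqref{eq:contra}, the sum of the modes $|m|\le L\lambda_n$ in \eqref{eq:ext} tends to zero in $L^2_\loc(\{r>2L\})$. These are the only modes seen by an operator whose symbol, in polar coordinates, is compactly supported in $\{r>2L,\ |\xi_\theta|<L\}$. So $\mu$ vanishes on this set, in both ends. The angular momentum $\xi_\theta$ is constant along a line, so every geodesic that goes to infinity, forward or backward, enters such a set for some $L$.

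By non-trapping, a geodesic of $M^\circ$ that does not go to infinity ends at a cone point. Hence $\supp\mu$ is a union of lifts of \emph{saddle connections}, that is, of segments with both endpoints at cone points and no cone point in between. Let $\Gamma$ be the set of unoriented saddle connections that occur.

There are only finitely many saddle connections. Indeed, each projects to a billiard path in the convex hull of $P$, so its length is at most $T$. A path in a wedge of opening $\omega$ reflects at most $1+\pi/\omega$ times, so the total number of reflections is bounded. By unfolding, the path is determined by its endpoints and the ordered list of edges in which it reflects.

\emph{No mass is trapped.} Fix a cone point. Choose $\delta$ so small that $\{r<3\delta\}$ is an exact cone which the saddle connections meet only in radial segments. Let $\Theta$ be the finite set of directions of those in $\Gamma$. Since $v_n$ is in $H^1$ near the tip, only the regular Bessel functions appear there:
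\begin{equation}\label{eq:tip}
v_n=\sum_kc_{k,n}J_{\nu_k}(\lambda_nr)e_k\qquad\text{for }r<3\delta .
\end{equation}
Over this region, $\supp\mu$ lies in $\{\theta\in\Theta,\ \xi_\theta=0\}$. Thus $v_n$ concentrates on $\Theta$, and $\norm[L^2(\ann)]{h\partial_\theta v_n}\to0$. By Lemma~\ref{lem:pi}, $v_n$ concentrates on $(\Theta+\pi)\cup(\Theta-\pi)$. Each ray with direction in $\Theta$ lies in the projection of $\supp\mu$, so
\[
\Theta\subset(\Theta+\pi)\cup(\Theta-\pi).
\]
In other words, at each of its ends, every member of $\Gamma$ has a geometric continuation in $\Gamma$. If $\Gamma$ were nonempty, repeated continuation would give a geometric geodesic of infinite length in the convex hull of $P$. Hence $\Gamma$ is empty and $\mu=0$.

\emph{No mass sits at the cone points.} We now know that $v_n$ and $h\nabla v_n$ tend to zero in $L^2_\loc(M^\circ)$. Differentiating in $s$ and using Bessel's equation verifies Lommel's formula
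\[
\int_0^sJ_\nu(\lambda r)^2\,r\,dr=\frac{s^2}{2}\Big(J_\nu'(\lambda s)^2+\Big(1-\frac{\nu^2}{\lambda^2s^2}\Big)J_\nu(\lambda s)^2\Big).
\]
Apply it to each term of \eqref{eq:tip} and average over $\delta<s<2\delta$. This gives
\[
\norm[L^2(\{r<\delta\})]{v_n}^2\le C\big(\norm[L^2(\ann)]{v_n}^2+\norm[L^2(\ann)]{h\partial_rv_n}^2\big)\to0 .
\]
Thus $v_n\to0$ in $L^2_\loc(M)$, which contradicts \eqref{eq:contra}. \qed

\begin{remark}
The link between smoothing and the spectral density is due to Kato \cite{Kato}. Proving non-trapping estimates by contradiction with semiclassical measures is the method of Burq \cite{Burq02}. The closest precedent for Case~2 is the work of Duyckaerts \cite{Duy} on potentials with several inverse-square poles, where rays between the poles play the role of saddle connections. Semiclassical measures on doubled polygons appear in Hassell--Hillairet--Marzuola \cite{HHM}. The role of $e^{-i\pi\Lambda}$ in diffraction was found by Cheeger--Taylor \cite{CT}. Much finer information than Case~1 at low energy is given by Christiansen--Datchev \cite{CD}.

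Lemma~\ref{lem:pi} can be so simple because it asks only where mass goes, and because weak convergence to zero removes the diffracted wave. It gives no rate, and we do not recover the logarithmic resonance-free region of \cite{BW}, which Theorem~\ref{thm:main} does not require.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

Let $f$ lie in the domain of $\Delta$, and regard $u=e^{-it\Delta}f$ as a solution on $M$. Choose a finite smooth partition of unity on $M$ with three kinds of members:
\begin{itemize}
\item one for each end, supported in $\{r>R_0\}$ and equal to $1$ near infinity;
\item one for each cone point, supported in a conic disc and equal to $1$ near the tip;
\item finitely many supported in flat discs, which we place in $\RR^2\setminus\{0\}$.
\end{itemize}
Each member $\psi$ is supported in a region that $M$ shares with a cone $Y$, possibly the plane, and $\supp\nabla\psi$ is compact and avoids the tip. Choose a cutoff $\chi$ that equals $1$ near $\supp\nabla\psi$ and is compactly supported in the same region, away from the tip.

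Let $\varphi$ be a solution on $Y$ with data in the domain of the Laplacian. The operator $\nabla\psi\cdot\nabla$ maps $H^{1/2}$ to $H^{-1/2}$, so \eqref{eq:flux} gives
\[
\Big|\frac{d}{dt}\ang{\psi u,\varphi}\Big|\le C\norm[H^{1/2}]{\chi u(t)}\,\norm[H^{1/2}]{\chi\varphi(t)} .
\]
In $L^2(\RR)$, the first factor has norm at most $C\norm[L^2]{f}$ by Theorem~\ref{thm:smooth}, and the second has norm at most $C\norm[L^2]{\varphi(0)}$ by Lemma~\ref{lem:smooth}. By Theorem~\ref{thm:cone}, Lemma~\ref{lem:glue} applies on $Y$, and it yields $\norm[L^p(\RR;L^q)]{\psi u}\le C\norm[L^2]{f}$. Summing over the partition proves \eqref{eq:str} for such $f$, and hence by density for all $f\in L^2(X)$. \qed

\end{document}
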